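# Combing singular braids by doubling a strand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mostovoy and Willerton proved that Artin's combing identifies the powers of the augmentation ideal of a pure braid group with those of a product of free groups. We give a shorter proof, over any commutative ring. Doubling a strand shows in one line that $JI\subseteq IJ$, where $J$ and $I$ are the augmentation ideals of the pure braid group and of the free group of its last strand. After that, the argument is the same as for a direct product.

## 1. The theorem

Fix a commutative unital ring $R$. For a group $G$, let $J(G)\subseteq RG$ be the augmentation ideal, which is spanned by the elements $g-1$. Put $J(G)^0=RG$. A product of submodules means the span of the products of their elements.

Let $P_k$ be the pure braid group on $k$ strands, with braid words read from top to bottom. Let $p\colon P_k\to P_{k-1}$ delete the last strand, and put $F_{k-1}=\ker p$. The only result we quote is the classical one underlying the statement of the theorem (Artin [1]; see also [3, Chapter 1]): *$F_{k-1}$ is free on the elements*
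$$
x_{k,i}=t_{k,i}\,\sigma_i^2\,t_{k,i}^{-1},\qquad t_{k,i}=\sigma_{k-1}\sigma_{k-2}\cdots\sigma_{i+1},\qquad 1\le i<k .
$$
Here the $\sigma_i$ are the standard generators of the full braid group, and $t_{k,k-1}=1$.

Adding a vertical strand on the right splits $p$. Hence $P_k=F_{k-1}P_{k-1}$, and every pure braid is uniquely a product $\beta_{k-1}\cdots\beta_1$ with $\beta_m\in F_m$. The *combing map* is the bijection
$$
\mathsf E\colon P_k\to\Pi_k:=F_{k-1}\times\dots\times F_1,\qquad \beta_{k-1}\cdots\beta_1\mapsto(\beta_{k-1},\dots,\beta_1).
$$
It extends to an isomorphism of $R$-modules $RP_k\to R\Pi_k$.

A *singular braid* is represented by a word in the crossings $\sigma_i^{\pm1}$ and the double points $\tau_i$. It is *pure* if each strand ends in the position where it starts. It is then regarded as an element of $RP_k$ through the Vassiliev relation $\tau_i=\sigma_i-\sigma_i^{-1}$.

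A singular pure braid is *$m$-free* if it can be drawn with all strands vertical except strand $m+1$, which interacts only with the first $m$ strands. It is *combed* if it is a product $B_{k-1}\cdots B_1$ in which each $B_m$ is $m$-free.

**Theorem** (Mostovoy–Willerton [8, Theorems 1 and 2]). *Let $k\ge2$ and $n\ge0$.*

**(a)** $\mathsf E\big(J(P_k)^n\big)=J(\Pi_k)^n$.

**(b)** *Every singular pure braid with $n$ double points is a linear combination of combed singular pure braids, each with exactly $n$ double points.*

## 2. Earlier proofs, and what is new

Write $G=P_k$, $F=F_{k-1}$ and $H=P_{k-1}$, with augmentation ideals $J$, $I$ and $K$ respectively. The substance of the theorem is the formula
$$
J^n=\sum_{a+b=n}I^aK^b. \tag{1}
$$
I know of three earlier routes to it. For a textbook account of the subject, see [4, Chapter 12].

* **Mostovoy and Willerton** [8, §2.2] push the free factors of a singular braid to the left, past one crossing or double point at a time. Their commutation lemma is checked by cases, using explicit formulas for the action of $\sigma_i^{\pm1}$ on the free generators. It produces correction terms whose degrees must be tracked.

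* **Papadima** [9, Theorem 3.1] proved (1) for every semidirect product $F\rtimes H$ in which $H$ acts trivially on $H_1(F;\mathbb Z)$. Bellingeri and Gervais [2, §3.2] adapted the argument to $\mathbb F_2$, and my description follows their account. The homological hypothesis gives commutation relations for $(h-1)(f-1)-(f-1)(h-1)$, and these are used to sort products inductively. For braids, the hypothesis is a further input.

* **Results of Tahara and Khambadkone**, stated in [6, Theorem 1.1], give an analogue of (1) over $\mathbb Z$ for all semidirect products. There $I^a$ is replaced by the filtration coming from the series $F,\ [F,G],\ [[F,G],G],\dots$. To obtain (1), one must also identify this series with the lower central series of $F$, by commutator calculus as in Falk and Randell [5].

**What is new is the proof.** The first two arguments move $K$ past $I$. This creates correction terms, because in general $KI\not\subseteq IK$. We move the whole ideal $J$ past $I$ instead, and here there is no correction term:
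$$
JI\subseteq IJ. \tag{2}
$$
We obtain (2) directly from strand doubling. The proof therefore needs no formulas for the braid action, no case analysis, no homology, no commutators and no sorting procedure.

Strand doubling itself is classical, and Lemma 1 below is a form of Artin's observation that a pure braid sends each free generator to a conjugate of itself. The induction that ends Lemma 2 is the usual one for direct products; compare [7, Lemma 4.2]. I have not found the deduction of the theorem through (2) in the literature.

Section 3 is the entire proof. Section 4 contains two complements, which the proof does not use.

## 3. The proof

Write $C(x)$ for the centralizer of $x$ in the ambient group, which in Lemma 1 is $P_k$.

**Lemma 1.** *For $1\le i<k$ we have $P_k=F_{k-1}\,C(x_{k,i})$.*

*Proof.* Let $g\in P_k$. In the braid $p(g)$, let $z(s)\in\mathbb C$ be the position of strand $i$ at time $s$. Double this strand by adding a new strand $z(s)+\varepsilon$, where $\varepsilon>0$ is smaller than all distances between strands. This gives a braid $d\in P_k$ whose new strand is number $i+1$.

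A full twist of the two parallel strands slides along them, so $d$ commutes with $\sigma_i^2$. (Formally, placing the new point at $z(s)+\varepsilon\zeta$ with $|\zeta|=1$ maps a torus into the configuration space. Its two coordinate circles represent $d$ and $\sigma_i^{\pm2}$.)

Hence the pure braid $c=t_{k,i}\,d\,t_{k,i}^{-1}$ commutes with $x_{k,i}$. The braid $t_{k,i}$ just carries the last strand to position $i+1$, so the last strand of $c$ is the one we added. Deleting it gives $p(c)=p(g)$, that is, $g\in F_{k-1}\,c$. ∎

If a set $X$ generates a group $F$, then
$$
J(F)\ \text{ is spanned by the elements }\ (x-1)f,\qquad x\in X,\ f\in F. \tag{3}
$$
This follows from the identities $uv-1=(u-1)v+(v-1)$ and $x^{-1}-1=-(x-1)x^{-1}$.

**Lemma 2.** *Let $F$ and $H$ be subgroups of a group $G$ with $G=FH$. Suppose that $F$ is generated by a set $X$ such that $G=F\,C(x)$ for every $x\in X$. Then (1) holds for all $n\ge 0$, with $J=J(G)$, $I=J(F)$ and $K=J(H)$.*

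*Proof.* Given $g\in G$ and $x\in X$, write $g=fc$ with $f\in F$ and $cx=xc$. Then
$$
(g-1)(x-1)=(f-1)\cdot c(x-1)+(x-1)\cdot(c-1)\ \in\ IJ.
$$
Since $IJ$ is a right ideal, (3) gives $JI\subseteq IJ$.

It follows that $JI^a\subseteq I^aJ$ for all $a\ge0$; for $a=0$, both sides equal $J$. Also $J=I+K+IK$, because $fh-1=(f-1)+(h-1)+(f-1)(h-1)$. Therefore
$$
J\cdot I^aK^b\ \subseteq\ I^a\,(I+K+IK)\,K^b\ \subseteq\ I^{a+1}K^b+I^aK^{b+1}.
$$
Starting from $J^0=RG=I^0K^0$, induction on $n$ gives $J^n\subseteq\sum_{a+b=n}I^aK^b$. The reverse inclusion holds because $I,K\subseteq J$. ∎

**Proof of (a).** By Lemma 1, Lemma 2 applies to $P_k=F_{k-1}P_{k-1}$. Induction on $k$, starting from $P_2=F_1$, gives
$$
J(P_k)^n=\sum_{n_1+\dots+n_{k-1}=n}J(F_{k-1})^{n_{k-1}}\cdots J(F_1)^{n_1}. \tag{4}
$$
Lemma 2 also applies to $\Pi_k=F_{k-1}\times\Pi_{k-1}$, since the second factor centralizes the first. So $J(\Pi_k)^n$ is given by the same sum, with the products taken in $R\Pi_k$. By its definition, $\mathsf E$ carries each summand of (4) onto the corresponding summand for $\Pi_k$. ∎

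**Proof of (b).** We translate (4) into the language of double points, as in [8].

Take a singular pure braid with $n$ double points. Substitute $\tau_i=(\sigma_i^2-1)\sigma_i^{-1}$, and move the ordinary braids to the right using $w(q-1)=(wqw^{-1}-1)w$. The result has the form
$$
(q_1-1)\cdots(q_n-1)\,q.
$$
Each $q_j$ is conjugate to some $\sigma_i^2$, and $q$ is obtained by resolving every double point negatively. All of these braids are pure, so the singular braid lies in $J(P_k)^n$.

On the other hand,
$$
x_{m+1,i}-1=t_{m+1,i}\,\tau_i\sigma_i\,t_{m+1,i}^{-1}
$$
is an $m$-free singular braid with one double point. By (3), $J(F_m)^a$ is therefore spanned by $m$-free singular braids with exactly $a$ double points. So the right side of (4) is spanned by combed singular braids with exactly $n$ double points. ∎

## 4. Two complements

### The universal invariant

The main application in [8] is that the Magnus expansion of the combed braid is a universal Vassiliev invariant over $R$, and in particular over $\mathbb Z$. We include the short deduction.

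Let
$$
\mathcal A=R\langle X_{k,1},\dots,X_{k,k-1}\rangle\otimes\dots\otimes R\langle X_{2,1}\rangle
$$
be the tensor product of free associative algebras, graded by total degree. Its monomials are the sorted chord diagrams of [8]. The substitutions $x_{m,i}\mapsto1+X_{m,i}$ and $X_{m,i}\mapsto x_{m,i}-1$ define mutually inverse algebra maps between $R\Pi_k/J(\Pi_k)^{n+1}$ and $\mathcal A/\mathcal A_{>n}$. Composing with $\mathsf E$ and using (a), we obtain an isomorphism of $R$-modules
$$
M_n\colon RP_k/J(P_k)^{n+1}\xrightarrow{\ \cong\ }\mathcal A/\mathcal A_{>n}.
$$
This is the Magnus expansion of [8], truncated above degree $n$.

An invariant has *type $n$* if it vanishes on all singular pure braids with more than $n$ double points. By the proof of (b), these span $J(P_k)^{n+1}$. Hence every $R$-valued invariant of type $n$ is a unique linear combination of the coefficients of $M_n$.

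### General semidirect products

The same method gives the theorems of Papadima and of Bellingeri–Gervais. In fact, (2) is exactly the condition under which (1) holds.

**Proposition.** *Let $G=F\rtimes H$, and put $J=J(G)$, $I=J(F)$, $K=J(H)$. The following are equivalent.*

*(i) Conjugation by $H$ acts trivially on $I/I^2\cong H_1(F;R)$.*

*(ii) $JI\subseteq IJ$.*

*(iii) Formula (1) holds for all $n\ge 0$.*

*Proof.* (i) ⇒ (ii). The group $F$ always acts trivially on $I/I^2$, so by (i) all of $G$ does. For $g\in G$ and $u\in I$,
$$
(g-1)u=u(g-1)+(gug^{-1}-u)g\ \in\ IJ+I^2g\ \subseteq\ IJ.
$$

(ii) ⇒ (iii). This is the second paragraph of the proof of Lemma 2, which uses only (ii) and $G=FH$.

(iii) ⇒ (i). Define a linear map $\rho\colon RG\to RF$ by $\rho(fh)=f$. It kills $RF\cdot K$ and maps $I^2\cdot RH$ onto $I^2$. So (1) for $n=2$ gives $\rho(J^2)=I^2$. For $h\in H$ and $u\in I$, it follows that
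$$
huh^{-1}-u=\rho\big((h-1)u\big)\in I^2. \qquad ∎
$$
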